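\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\MM}{\mathsf M}
\numberwithin{equation}{section}
\title[Sumsets of subgroups and the exponent $5/3$]
{Sumsets of multiplicative subgroups and the exponent $5/3$\\ in arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11T30, 11P70}
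\keywords{finite field, multiplicative subgroup, sumset, Stepanov method, Frobenius}

\begin{document}
\begin{abstract}
Let $A$ be a multiplicative subgroup of order $t\le\sqrt q$ that lies in no proper subfield of $\F_q$, and let $p$ be the characteristic. We show that
\[
 |A-A|\gg t^{5/3}(1+\log_p t)^{-2/3}
\]
with an absolute constant. The same bound holds for $A+A$ when $t$ is even or $p=2$, and the exponent $5/3$ is optimal. For sumsets of the remaining subgroups we obtain the exponent $37/24$. This answers a question of Cochrane, Cochrane and Spencer, who proved the exponent $3/2$. The main step shows that a Stepanov polynomial which vanishes identically must be multilinear in Frobenius powers of its variables.
\end{abstract}
\maketitle

\section{Introduction}

A multiplicative subgroup of a finite field has the smallest possible product set, so one expects its sumset to be large unless a subfield prevents this. We consider
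\[
 q=p^f,\qquad A\le\F_q^\times,\qquad t=|A|\ge2,\qquad \F_p(A)=\F_q .
\]
Cochrane, Cochrane and Spencer \cite{CCS} proved that $|A+A|\ge\frac18t^{3/2}$ for $t<(\frac83q)^{2/3}$, with no further hypothesis on subfields. They asked whether the exponent can be raised when $t\le\sqrt q$, and showed that it cannot be raised beyond $5/3$. We raise it for every subgroup, and reach $5/3$ for every subgroup containing $-1$. Put
\[
 L=1+\log_pt,\qquad \Lambda=L+t^2/q .
\]

\begin{theorem}\label{thm:main}
Let $A\le\F_q^\times$ have order $t\ge2$, and suppose that $\F_p(A)=\F_q$.
\begin{enumerate}
\item We have $|A-A|\gg t^{5/3}\Lambda^{-2/3}$ and $|A+A|^2|A-A|\gg t^5\Lambda^{-2}$. In particular, if $t$ is even or $p=2$, then
\[
 |A+A|\gg t^{5/3}\Lambda^{-2/3}.
\]
\item For every $t$ and $p$,
\[
 |A+A|\gg t^{37/24}\Lambda^{-13/24}(\log t)^{-5/6}.
\]
\end{enumerate}
\end{theorem}

The implied constants are absolute, and $A$ may meet proper subfields in sets of any size. If $t\ll\sqrt q$, then $\Lambda\ll\min\{f,\log t\}$. Thus the loss in part (1) is at worst logarithmic, and it disappears in extensions of bounded degree. In that setting the bound is attained up to a constant.

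\begin{example}[{\cite[Example 1.4]{CCS}}]\label{ex:sharp}
Let $q=p^{12}$ and $A=\F_{p^3}^\times\F_{p^4}^\times$. Identify $\F_q$ with the $3\times4$ matrices over $\F_p$. Then $A$ is the set of matrices of rank one, and $A+A=A-A$ is the set of matrices of rank at most two. Hence $t\asymp p^6$, $\Lambda\asymp1$ and $|A+A|\asymp p^{10}\asymp t^{5/3}$.
\end{example}

The theorem also has an inverse form.

\begin{corollary}
Let $A\le\F_q^\times$ be any subgroup of order $t\ge2$ containing $-1$. Either $|A+A|\gg t^{5/3}L^{-2/3}$, or $A$ lies in a subfield with fewer than $t^2$ elements.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} in the field $\F_p(A)$.
\end{proof}

\begin{remark}
The ideal statement would be $|A+A|\gg t^{5/3}$ for all $t\le\sqrt q$. We fall short of it in two ways: by the factor $L^{2/3}$, and by the smaller exponent for sums when $t$ and $p$ are both odd. Above $\sqrt q$, parts (1) and (2) still improve on $t^{3/2}$ by a power, for $t\le q^{4/7-\varepsilon}$ and $t\le q^{13/25-\varepsilon}$ respectively. For larger subgroups we do not improve \cite{CCS}.
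\end{remark}

\subsection{Notation}
All constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute. We write $k=\overline{\F}_p$. If $P$ is a power of $p$ and $v$ is a vector, then $v^P$ is its coordinatewise power, and $\ell^{(P)}$ is the image of a line $\ell$ under $v\mapsto v^P$. We write $u\parallel v$ if the vectors $u,v$ are linearly dependent. A family of polynomials is \emph{coprime} if no nonconstant polynomial divides all its members. The degree in a group of variables means the total degree in that group.

\section{Background and outline of proof}

\subsection{Prior estimates}
In prime fields the exponent $3/2$ is due to Heath-Brown and Konyagin \cite{HBK}. It was improved for smaller subgroups by Schoen and Shkredov \cite{SS}, Vyugin and Shkredov \cite{VS}, and Hart \cite{Hart}, among others; see Table~\ref{tab}. The bound of \cite{VS} is stated there for $A\pm A$, and we follow \cite{CCS} in recording it for even $t$.

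\begin{table}[htbp]
\centering\small
\caption{Lower bounds for $|A+A|$, up to constants, when $A$ generates the field.}\label{tab}
\begin{tabular}{llll}
\toprule
Field & Hypotheses & Bound & Reference\\
\midrule
$\F_p$ & $t\ll p^{1/2}$, $t$ even & $t^{5/3}(\log t)^{-1/2}$ & \cite{VS}\\
$\F_p$ & $t\ll p^{5/9}(\log t)^{-1/18}$ & $t^{8/5}(\log t)^{-3/10}$ & \cite{Hart}\\
$\F_q$ & none & $\min\{t^{3/2},p\}$ & \cite{RRS}\\
$\F_q$ & $t<q^{2/3}$ & $t^{3/2}$ & \cite{CCS}\\
$\F_q$ & $t\ll q^{1/2}$ & $t^{37/24}L^{-13/24}(\log t)^{-5/6}$ & Theorem~\ref{thm:main}\\
$\F_q$ & $t\ll q^{1/2}$, $-1\in A$ & $t^{5/3}L^{-2/3}$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

In a prime field $L\le2$, so part (1) of Theorem~\ref{thm:main} removes the logarithm from the first row. Part (2) is weaker there than Hart's bound, and its interest lies in extension fields.

\subsection{Why incidence bounds do not apply directly}
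The prime-field results rest on bounds for the number of points lying on many of the $t^2$ lines $aX_1+bX_2=1$, with $a,b\in A$. Lewko \cite{Lewko} recently proved a Szemer\'edi--Trotter theorem over arbitrary fields; see also Miao and Xie \cite{MX}. For $m$ points and $n$ lines it has an additional term of order $mn/p$, so it controls the points on $M$ of our lines only when $M\gg t^2/p$. We need the range $M\gg t^2/q$. We also cannot assume that the arrangement avoids subplanes, since in Example~\ref{ex:sharp} it contains almost every line of a plane over $\F_{p^4}$.

\subsection{Outline of proof}
For a finite subgroup $A\le k^\times$ and $x\in k\setminus\{0,1\}$, let
\[
 m(x)=|\{(a,b)\in A^2: ax+b(1-x)=1\}|.
\]
The \emph{cell} of $x$ is the set of $x'$ with $x'/x\in A$ and $(1-x')/(1-x)\in A$. The cells partition $k\setminus\{0,1\}$, and the cell of $x$ has $m(x)$ elements. Our main work is the following statement, which needs no hypothesis on field generation.

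\begin{proposition}\label{prop:key}
There is an absolute constant $C$ with the following property. Let $A\le k^\times$ have order $t\ge2$, and let $M\ge2$ be an integer. Suppose that at least $CL^{1/2}t^2M^{-5/2}$ cells have $M$ or more elements. Then there is a finite field $\F_Q\subset k$, with $Q\le Ct^2/M$, that contains all but at most $Ct^2/M^2$ of the $x$ with $m(x)\ge M$.
\end{proposition}

The proof begins with the idea of \cite{CCS}: make Stepanov's polynomial vanish identically, pass to an irreducible factor, and extract a Frobenius power. We write the polynomial in terms of a point and a slope, as Lewko does. In our range one extraction is not enough. We repeat it until the factor becomes multilinear in $X,X^{P_1},\dots,X^{P_n}$, for certain powers $P_j$ of $p$. This is in the spirit of the theory of orders of contact \cite{StV} and of work on linear sets in finite geometry \cite{Ball,Sziklai}, although we use no result from those papers. Finally, the action of $A^2$ produces $n+1$ triangles of characters on at most $n+2$ vertices. Such a configuration forces $n=1$, and hence a subfield.

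Part (1) of the theorem follows by counting triangles with vertices in $\pm A$, as in \cite{SS,VS}. Part (2) also uses an entropy argument with conditionally independent copies, in the manner of Katz and Tao \cite{KT}. We give these deductions first.

\section{Proof of Theorem \ref{thm:main}}

We may assume that $t$ is large. In this section, cells and the function $m$ refer to the group $A^\pm=A\cup-A$. If $a,b\in A^\pm$ and $1,a,b$ are distinct, put
\[
 x(a,b)=\frac{1-b}{a-b}.
\]
Each $x\ne0,1$ arises from exactly $m(x)-1$ such pairs. Call $(a,b)$ \emph{generic} if $1,a,b$ are distinct and $\F_p(x(a,b))=\F_q$.

\begin{lemma}\label{lem:tail}
For $M\ge1$, there are $O(t^2(\Lambda/M)^{1/2})$ generic pairs with $m(x(a,b))\ge M$.
\end{lemma}
\begin{proof}
We may assume that $M$ is an integer greater than $4C\Lambda$. By dyadic summation it suffices to count the pairs with $M\le m(x(a,b))<2M$. Apply Proposition~\ref{prop:key} to $A^\pm$. If its hypothesis fails, the relevant cells account for $O(L^{1/2}t^2M^{-1/2})$ pairs. Otherwise $Q<q$, so $x(a,b)\notin\F_Q$ for generic pairs, and there are $O(t^2/M)$ of them.
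\end{proof}

\begin{lemma}\label{lem:generic}
At least one of the following holds.
\begin{enumerate}
\item Both $A+A$ and $A-A$ have at least $t^{5/3}$ elements.
\item For each $w\in A\setminus\{1\}$ and $\varepsilon=\pm1$, the pair $(\varepsilon u,\varepsilon uw)$ is generic for all but $O(t^{5/6}\log t)$ elements $u\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $|A\cap K|\ge t^{5/6}$ for a proper subfield $K$, and take $g\in A\setminus K$. For either sign, the elements $a\pm ga'$ with $a,a'\in A\cap K$ are distinct. This gives (1).

Suppose there is no such subfield, and let $K$ be a maximal proper subfield. There are at most $\log_2f\le\log_2t$ choices for $K$, since $f$ is the order of $p$ modulo $t$. Put $z=w/(1-w)$. Then $x(\varepsilon u,\varepsilon uw)\in K$ exactly when $\varepsilon u^{-1}\in(1-w)(z+K)$. If $z\in K$, this forces $u\in K$. If $z\notin K$, the ratios $(z+i)/(z+j)$, for distinct $i,j\in K$, are all different. The ratios of two admissible values of $u$ lie in $A$, so there are at most $\sqrt t+1$ such values. This gives (2).
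\end{proof}

In case (1) the theorem holds, so assume (2). Fix a sign, and put
\[
 \lambda=|A\pm A|/t,\qquad \kappa=\Lambda^2\lambda^2/t .
\]
For $w\in A$, let $\rho(w)$ be the number of representations of $1-w$ as a difference of two elements of $A$. If $w\ne1$, then $\rho(w)$ is also the number of $w'\in A$ with $1-w'\in(1-w)A$.

\begin{lemma}\label{lem:popular}
For $\Delta>0$, the set $W=\{w\in A\setminus\{1\}:\rho(w)\ge\Delta\}$ satisfies $|W|\ll t(\kappa/\Delta)^{1/4}$.
\end{lemma}
\begin{proof}
Let $|W|=\alpha t>0$ and $\varepsilon=\mp1$. At least $\alpha t^2/2$ of the pairs $(\varepsilon u,\varepsilon uw)$, with $u\in A$ and $w\in W$, are generic. By Lemma~\ref{lem:tail}, there is $M\ll\Lambda/\alpha^2$ such that at least $\alpha t^2/4$ of them have $m(x)<M$, where
\[
 x=\frac{1-\varepsilon uw}{\varepsilon u(1-w)},\qquad
 1-x=-\frac{1-\varepsilon u}{\varepsilon u(1-w)} .
\]
The cell of $x$ is determined by the $A$-cosets of $1-\varepsilon u$, $1-\varepsilon uw$ and $1-w$. So at most $\lambda^2\alpha t/\Delta$ cells occur. Each accounts for at most $M^2$ pairs, whence $\alpha t^2/4\le M^2\lambda^2\alpha t/\Delta$. This gives $\alpha^4\ll\kappa/\Delta$.
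\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma~\ref{lem:popular}, at least $t/3$ elements $w\ne1$ have $\rho(w)\ll\kappa$. The corresponding elements $1-w$ meet $\gg t/\kappa$ cosets of $A$. Hence $|A-A|\gg t^2/\kappa$, that is,
\[
 |A\pm A|^2|A-A|\gg t^5\Lambda^{-2}.
\]
The two signs give the two inequalities. If $t$ is even or $p=2$, then $-1\in A$ and $A+A=A-A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $\lambda=|A+A|/t$, and put $h=\log t$ and $\xi=2\log\lambda-h$. We write $\HH$ for Shannon entropy and $\II$ for mutual information.

Lemma~\ref{lem:popular} gives $\kappa\gg1$ and $\sum_{w\in A}\rho(w)^{1/4}\ll th\kappa^{1/4}$. Let $a,a'$ be possibly dependent random variables, each uniform on $A$. By Jensen's inequality,
\[
 \tfrac14\mathbb E\log\rho(a'/a)+\HH(a,a')\le\log\Big(t\sum_{w\in A}\rho(w)^{1/4}\Big).
\]
Since $\HH(a\mid a-a')\le\mathbb E\log\rho(a'/a)$, we obtain
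\begin{equation}\label{eq:ent}
 \HH(a\mid a-a')\le\beta+4\II(a;a'),\qquad \beta=\xi+2\log\Lambda+4\log h+O(1).
\end{equation}

Let $c,b_1,b_2$ be independent and uniform on $A$, and put $s_i=c+b_i$. Given these, choose uniformly random representations $s_i=c_i+v_i$ with $c_i,v_i\in A$, independently for $i=1,2$. Each pair $(c_i,v_i)$ is then uniform on $A^2$. Put
\[
 \delta=\HH(c\mid s_1),\qquad \theta=\II(c;c_1)=\II(b_i;v_i),\qquad \theta'=\II(c_1;c_2).
\]
We have $\delta=2h-\HH(s_1)\ge h-\log\lambda$, so $h-2\delta\le\xi$.

The variables $c,b_1,c_1,v_1$ have joint entropy $2h+\delta$, and $c_1-c=b_1-v_1$. Thus $2h+\delta\le(2h-\theta)+\HH(c\mid c-c_1)$, and \eqref{eq:ent} gives
\begin{equation}\label{eq:e1}
 \delta\le\beta+3\theta .
\end{equation}
All the variables together have entropy $3h+2\delta$. The pairs $(b_1,v_1)$ and $(b_2,v_2)$ determine $c_1-c_2$, and together with $c_1$ they determine everything. Thus $3h+2\delta\le2(2h-\theta)+\HH(c_1\mid c_1-c_2)$, and
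\begin{equation}\label{eq:e2}
 2\theta\le\xi+\beta+4\theta'.
\end{equation}
The four mutual informations between one of $c_1,v_1$ and one of $c_2,v_2$ all equal $\theta'$. Since $c_i$ is independent of $v_i$, their sum is at most $\II(c_1,v_1;c_2,v_2)$. Therefore
\begin{equation}\label{eq:e3}
 4\theta'\le\II(s_1;s_2)=h-2\delta+\HH(c\mid s_1,s_2)\le\xi+\HH(c\mid s_1,s_2).
\end{equation}

The pair $(-b_1/c,-b_2/c)$ is generic with probability $1-O(t^{-1/6}h)$. In that case its value of $x$ is $s_2/(s_2-s_1)$, and at most $m(x)$ values of $c$ are compatible with $s_1,s_2$. Lemma~\ref{lem:tail} therefore gives $\HH(c\mid s_1,s_2)\le\log\Lambda+O(1)$. Combining this with \eqref{eq:e1}--\eqref{eq:e3}, we find
\[
 h-\log\lambda\le\delta\le\tfrac{11}2\xi+\tfrac{13}2\log\Lambda+10\log h+O(1).
\]
Hence $\lambda\gg(t/\Lambda)^{13/24}h^{-5/6}$, as required.
\end{proof}

\section{Preliminary lemmas}\label{sec:prelim}

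Let $Y=(Y',Y'')$ be a pair of indeterminates, and let $E$ be a separable closure of $k(Y)$. Taylor expansion extends uniquely to a homomorphism $E\to E[[U]]$, where $U$ is another pair of indeterminates. We write it as
\[
 F(Y+U)=\sum_{j\ge0}F^{[j]}(U),
\]
where $F^{[j]}$ is a form of degree $j$. Its coefficients are the Hasse derivatives of $F$ of order $j$, and they commute with automorphisms of $E/k(Y)$.

We use the following standard facts, for $P$ a power of $p$. The field $E^P$ is a separable closure of $k(Y^P)$. The monomials $Y'^iY''^j$ with $0\le i,j<P$ form a basis of $E$ over $E^P$. If $F\notin k$, the least $j>0$ with $F^{[j]}\ne0$ is the largest $P$ with $F\in E^P$. These facts persist when further indeterminates $V$, treated as constants, are adjoined to $k$, $E$ and $E^P$.

The first lemma is an infinitesimal form of the classical fact that a map of the plane preserving lines is projective.

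\begin{lemma}\label{lem:proj}
Let $F\in E(V)^2$ and $J\ge3$. Suppose that the linear map $F^{[1]}$ is invertible and that $\det(F^{[1]}(U),F^{[j]}(U))=0$ for $1\le j\le J$. Then there is $\mu\in\mathrm{PGL}_3(E(V))$ with $\mu(Y)=F$, such that the ratios of the entries of $\mu$ have vanishing Hasse derivatives of orders $1,\dots,J-2$. It is given by a universal rational formula in $Y$, $F$ and the coefficients of $F^{[1]}$ and $F^{[2]}$.
\end{lemma}
\begin{proof}
The two entries of $F^{[1]}(U)$ are coprime, so $F^{[2]}=\beta F^{[1]}$ for a linear form $\beta(U)$. Define $\mu$ by
\[
 \mu(Y+U)=F+\frac{F^{[1]}(U)}{1-\beta(U)},
\]
and put $g(U)=\mu^{-1}(F(Y+U))-Y=U+O(U^3)$.

Let $W$ be a pair of indeterminates. The hypothesis says that the arc $\tau\mapsto F(Y+\tau W)$ lies on a line modulo $\tau^{J+1}$. Applying the Taylor homomorphism shows the same for $F(Y+U+\tau W)$, and hence for $g(U+\tau W)$.

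Suppose that the first nonzero homogeneous part of $g(U)-U$ has degree $j+1\le J$. Setting $U=0$ in the property above shows that this part is $\gamma(U)U$, for a form $\gamma$ of degree $j\ge2$. The determinant of the coefficients of $\tau$ and $\tau^j$ in $g(U+\tau W)$ is then $\gamma(W)\det(W,U)+O(U^2)$. It must vanish, a contradiction. Thus $F(Y+U)\equiv\mu(Y+U)$ modulo terms of degree $J+1$.

The Taylor expansion of $\mu$ is obtained by applying its defining formula to the $2$-jet of the series $F(Y+\cdot)$ at $U$. Modulo terms of degree $J-1$ in $U$, this is the $2$-jet of the map $\mu$ at $Y+U$, for which the formula returns $\mu$. This proves the assertion about derivatives.
\end{proof}

\begin{lemma}\label{lem:gcd}
Let $Y,Z$ be pairs of indeterminates. Let $g_i\in k[Y,Z]$ be coprime polynomials of degree at most $d$ in $Y$ and at most $e$ in $Z$. If $P>d$ is a power of $p$, then the greatest common divisor $c$ of the $g_i(Y,Y^P)$ has degree at most $2de$.
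\end{lemma}
\begin{proof}
The common zeros $(y,z)$ of the $g_i$ form a set of dimension at most two. A point with $z\ne y^P$ lies in $\ell\times\ell^{(P)}$ for exactly one line $\ell\subset k^2$. The common zeros with $z=y^P$ have $y$ on a fixed curve, because $P>d$ ensures that the $g_i(Y,Y^P)$ are not all zero. So for a general line $\ell=y_0+kv$, the plane $\ell\times\ell^{(P)}$ contains only finitely many common zeros.

Two general linear combinations $g,g'$ of the polynomials $g_i(y_0+\alpha v,y_0^P+\beta v^P)$ are therefore coprime. B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ gives $\dim k[\alpha,\beta]/(g,g')\le2de$. The substitution $\beta=\alpha^P$ maps this ring onto $k[\alpha]/(c(y_0+\alpha v))$, which has dimension $\deg c$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}: Setup and the auxiliary polynomial}

Let $s\ge1$ be the number of cells with at least $M$ elements. A pair $(a,b)\ne(1,1)$ satisfies $ax+b(1-x)=1$ for at most one $x$, so $sM(M-1)\le t^2$. Put
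\[
 d=\Big\lceil\frac{100t^2}{sM^2}\Big\rceil,\qquad N=sM,\qquad D=Nd,\qquad J=\lceil C_1Ld\rceil .
\]
Here $C_1$ is a large absolute constant, and $C$ will be large in terms of $C_1$. No implied constant below depends on $C_1$ or $C$. We have $d\le102t^2/(sM^2)$, so the hypothesis on $s$ gives
\begin{equation}\label{eq:par}
 D\le\frac{102t^2}{M},\qquad \frac{Jd}{M}\ll\frac{C_1}{C^2}.
\end{equation}
In particular, $Jd/M$ is as small as we please.

Identify $x$ with the point $(x,1-x)$ of the line $\ell_0\colon X_1+X_2=1$, and call it \emph{rich} if $m(x)\ge M$. There are at least $N$ rich points. A \emph{flag} is a pair $(z,\sigma)$ consisting of a point of $k^2$ and a slope. A line $\ell$ of slope $\sigma$ has the \emph{lift} $\widetilde\ell=\ell\times\{\sigma\}$. The group $A^2$ acts on flags by
\[
 (X_1,X_2,S)\longmapsto(aX_1,\,bX_2,\,bS/a).
\]
The points of one cell lie in one orbit, and $x$ lies on exactly $m(x)$ of the $t^2$ lines $g\ell_0$, $g\in A^2$. A polynomial is \emph{semi-invariant} under a group if each element of the group multiplies it by a constant.

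\begin{lemma}\label{lem:aux}
There is a nonzero $A^2$-semi-invariant $\Psi\in k[X_1,X_2,S]$, with $\deg_S\Psi<d$ and $\deg_X\Psi<D$, that vanishes on $\widetilde\ell_0$.
\end{lemma}
\begin{proof}
Let $B=\lceil2\sqrt{sd}\rceil$, and consider the semi-invariant polynomials
\[
 \Psi=\sum_{0\le i<d}\ \sum_{v+w\le B}c_{ivw}(SX_1)^iX_2^{d-1-i}X_1^{tv}X_2^{tw}.
\]
There are more than $2sd^2$ coefficients. At one point $z$ of each of the $s$ cells, require that
\[
 \Psi(z_1+\tau,z_2+S\tau,S)\equiv0\pmod{\tau^d}.
\]
The coefficient of $\tau^j$ has degree less than $d+j$ in $S$, so there are fewer than $2sd^2$ linear conditions. Choose a nonzero solution. By semi-invariance the congruence holds at every rich point, so the restriction of $\Psi$ to $\widetilde\ell_0$ has at least $Nd=D$ zeros, with multiplicity. Since $\sqrt{sd}\ge10t/M$, we have $\deg_X\Psi\le tB+d\le\frac3{10}D+\frac12D$. The restriction is therefore zero.
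\end{proof}

\section{The irreducible factor \texorpdfstring{$H$}{H}}

Choose an irreducible factor $H$ of $\Psi$ that vanishes on $\widetilde\ell_0$. Let $\Gamma\le A^2$ be the stabilizer of the ideal $(H)$, and let $\nu$ be its index. The $\nu$ translates of $H$, taken up to constants, all divide $\Psi$. Hence
\[
 \deg_SH<d/\nu,\qquad\deg_XH<D/\nu .
\]
Moreover, $H$ vanishes on the lifts of the $t^2/\nu$ lines of $\LL=\Gamma\ell_0$. Since $D<t^2$, it must involve $S$, and so $\nu<d$.

\begin{lemma}\label{lem:bezout}
Suppose that $G\in k[X,S]$ vanishes on the lift of every line of $\LL$, and that $d\deg_XG+D\deg_SG<t^2$. Then $H\mid G$.
\end{lemma}
\begin{proof}
The resultant of $H$ and $G$ with respect to $S$ has degree less than $t^2/\nu$ and vanishes on $t^2/\nu$ lines. It is therefore zero.
\end{proof}

\subsection{The first Frobenius power}
We introduce a variable $\Theta$ for the intercept $X_2-SX_1$.

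\begin{lemma}\label{lem:first}
There are a power $P_1>M/200$ of $p$ and an irreducible polynomial $H_1(S,\Theta;Y)$ such that
\[
 H=H_1(S,X_2-SX_1;X^{P_1}).
\]
It has degree $\deg_SH$ in $(S,\Theta)$ and degree at most $D/P_1$ in $Y$, and it is not a polynomial in $S,\Theta,Y^p$.
\end{lemma}
\begin{proof}
For $1\le j\le M/200$, the coefficient of $\tau^j$ in $H(X_1+\tau,X_2+S\tau,S)$ vanishes on the lifts of the lines of $\LL$ and has degree less than $d+j$ in $S$. By Lemma~\ref{lem:bezout} and \eqref{eq:par} it is divisible by $H$. Its degree in $X$ is smaller than that of $H$, so it is zero.

Put $H^\circ(X_1,S,\Theta)=H(X_1,\Theta+SX_1,S)$. This polynomial involves $X_1$. Otherwise the product of its translates would be a nonzero polynomial in $(S,\Theta)$, of degree less than $d<t$, vanishing on the grid $(-A)\times A$. Let $P_1$ be the largest power of $p$ for which $H^\circ\in k[X_1^{P_1},S,\Theta]$. The first paragraph shows that $P_1>M/200$.

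Using $\Theta^{P_1}=X_2^{P_1}-S^{P_1}X_1^{P_1}$, we can write
\[
 H=\sum_{j<P_1}h_j(S;X^{P_1})(X_2-SX_1)^j .
\]
Set $H_1=\sum_jh_j(S;Y)\Theta^j$. The monomials $X_1^iX_2^{j-i}$ that occur are linearly independent over $k[S,X^{P_1}]$. So this representation is unique and involves no cancellation, which gives the degree statements and the irreducibility of $H_1$. The last assertion follows from the maximality of $P_1$.
\end{proof}

We evaluate a polynomial in $S,\Theta,Y$ at flags, and speak of its divisibility by $H$, after substituting $\Theta=X_2-SX_1$ and $Y=X^{P_1}$. Its restriction to the lift of a line is then a $P_1$-th power. By the uniqueness just noted, $\partial_SH_1$ and $\partial_\Theta H_1$ are $\Gamma$-semi-invariant.

\subsection{Marked flags}
Call a rich point $z$ \emph{regular} if neither $\partial_\Theta H_1$ nor any translate of $H$ other than $H$ itself vanishes at the flag $(z,-1)$.

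\begin{lemma}\label{lem:regular}
All but at most $2D/P_1$ rich points are regular. If $z$ is regular, then $H(z,S)$ is the zero polynomial.
\end{lemma}
\begin{proof}
Every translate of $H$ is $\Gamma$-semi-invariant. By Lemma~\ref{lem:bezout}, the other translates therefore do not vanish identically on $\widetilde\ell_0$. Their product restricts to a $P_1$-th power, with at most $D/P_1$ distinct zeros.

Let $z$ be a rich point that is not one of these zeros. The product of all the translates vanishes at $(z,\sigma)$ for at least $M>d$ slopes $\sigma$. So some translate vanishes at $(z,\sigma)$ for every $\sigma$, and it can only be $H$. Differentiating $H(z,S)=0$ gives
\begin{equation}\label{eq:tangent}
 \partial_SH_1=z_1\,\partial_\Theta H_1\qquad\text{at every flag }(z,\sigma).
\end{equation}

There are at least $N-D/P_1>D/P_1$ such points. If $\partial_\Theta H_1$ vanished on $\widetilde\ell_0$, then by \eqref{eq:tangent} so would $\partial_SH_1$. Both would be divisible by $H$, by Lemma~\ref{lem:bezout}, and hence zero, by degrees. Then $H$ would be a $p$-th power, which is impossible. So $\partial_\Theta H_1$ has at most $D/P_1$ distinct zeros on $\widetilde\ell_0$.
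\end{proof}

Mark the flag $(z,-1)$ if $z$ is regular and its cell contains at least $M/2$ regular points. Mark also all $\Gamma$-translates of these flags. A \emph{marked point} is the point of a marked flag.

A rich cell with fewer than $M/2$ regular points has more irregular points than regular ones. Hence the lift of each line of $\LL$ contains at least $N-4D/P_1\ge N/2$ marked flags.

Suppose next that $z$ and $g^{-1}z$ are both regular, where $g\in A^2$. The only translate of $H$ vanishing at the flag of $g\ell_0$ at $z$ is the translate by $g$. But $H$ vanishes there, so $g\in\Gamma$. Thus each marked point belongs to at least $M/2$ marked flags. At every marked flag $(z,\sigma)$ we have $H(z,S)\equiv0$ and $\partial_\Theta H_1\ne0$.

\begin{lemma}\label{lem:vanish}
Let $G(S,\Theta;Y)$ have degree $O(Jd)$ in $(S,\Theta)$ and degree $O(JD/P_1)$ in $Y$. If $G$ vanishes at every marked flag, then $H\mid G$.
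\end{lemma}
\begin{proof}
On the lift of a line of $\LL$, $G$ is the $P_1$-th power of a polynomial of degree $O(JD/P_1)=O(NJd/M)$. This is less than $N/2$, so $G$ vanishes on the lift. Now Lemma~\ref{lem:bezout} applies, since $JdD\ll t^2Jd/M$.
\end{proof}

\begin{lemma}\label{lem:split}
Up to a factor in $k(Y)$, the polynomial $H_1$ is the product of the distinct conjugates of a polynomial $\Theta+F_1S-F_2$, with $F_1,F_2$ separable over $k(Y)$.
\end{lemma}
\begin{proof}
Consider the coefficients of the powers of $\tau$ in
\[
 H_1(S+\tau\,\partial_\Theta H_1,\ \Theta-\tau\,\partial_SH_1;\ Y).
\]
They vanish at each marked flag $(z,\sigma)$, because $H_1(\cdot\,;z^{P_1})$ vanishes on the line $\Theta=z_2-z_1S$ and \eqref{eq:tangent} holds. As $d\le J$, Lemma~\ref{lem:vanish} shows that $H$ divides them all.

Evaluate at a root $S=\sigma$ of $H$ in $\overline{k(X)}$. Since $H\nmid\partial_\Theta H_1$, we find that the curve $H_1(\cdot\,;X^{P_1})=0$ contains a line on which $S$ is not constant. Thus $H_1$ has a factor $\Theta+F_1S-F_2$ over $\overline{k(Y)}$. Since $H_1$ is irreducible and $\partial_\Theta H_1\ne0$, its factors are distinct, conjugate, and defined over a separable extension.
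\end{proof}

\section{Construction of the multilinear map}\label{sec:descent}

Let $Y_1,Y_2,\dots$ be pairs of indeterminates, let $E_r$ be a separable closure of $k(Y_r)$, and put $P_0=1$. A \emph{factorization of depth $r$} consists of the following data:
\begin{itemize}
\item powers $P_1,\dots,P_r$ of $p$, with $P_1$ as above and $P_j/P_{j-1}\ge J-1$;
\item a vector $T\in E_r[Y_1,\dots,Y_{r-1}]^3$ with coprime entries, of degree at most one in each $Y_j$, and with one coefficient equal to $1$;
\item an irreducible $H_r\in k[S,\Theta,Y_1,\dots,Y_r]$ that equals, up to a factor in $k(Y_r)$, the product of the distinct conjugates of $T_3\Theta+T_1S-T_2$.
\end{itemize}
A star will denote the substitution $Y_j=X^{P_j}$, $1\le j\le r$. We require that
\begin{enumerate}
\item[(a)] $H_r^*=c_rH_1^*$ in $k[S,\Theta,X]$, for some nonzero $c_r\in k[X]$;
\item[(b)] $P_r\deg_{Y_r}H_r\le D\,(1-\frac1{10L})^{1-r}$;
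\item[(c)] some coefficient of $T$ is not in $E_r^p$;
\item[(d)] for $j<r$, the $3\times3$ matrix $\MM_j$, independent of $Y_j$, with $T=\MM_j\binom{Y_j}{1}$ is nonsingular.
\end{enumerate}
Lemmas \ref{lem:first} and \ref{lem:split} provide a factorization of depth one. We shall increase the depth one step at a time.

By (c), $\deg_{Y_r}H_r\ge1$. If $r\le3L$, then (b) gives
\begin{equation}\label{eq:depth}
 p^r\le P_r\le P_r\deg_{Y_r}H_r\le2D<t^2,
\end{equation}
and so $r<2L$. Hence the depth never reaches $2L$, and \eqref{eq:depth} always holds.

By (a) there are fewer than $d$ conjugates. So $H_r$ has degree less than $d$ in each $Y_j$ with $j<r$, and its Hasse derivatives have degree $O(D)$ in $X$ after the substitution.

Let $\ell\in\LL$ have slope $\sigma$ and intercept $\theta$. We claim that
\begin{equation}\label{eq:product}
 H_r(\sigma,\theta;\cdot)=0\quad\text{on}\quad\ell^{(P_1)}\times\dots\times\ell^{(P_r)}.
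\end{equation}
Indeed, the restriction is a polynomial in parameters $\tau_1,\dots,\tau_r$, and by (a) it vanishes when $\tau_j=\tau^{P_j}$. Since $d<P_{j+1}/P_j$, this substitution keeps its monomials distinct.

Put $F=(T_1/T_3,\,T_2/T_3)$. We take Taylor expansions with respect to $Y_r$, treating $V=(Y_1,\dots,Y_{r-1})$ as constant.

\begin{lemma}\label{lem:collinear}
The map $F^{[1]}$ is invertible, and $\det(F^{[1]}(U),F^{[j]}(U))=0$ for $1\le j\le J$.
\end{lemma}
\begin{proof}
\emph{Behaviour at a marked point.} Let $z$ be a marked point with $c_r(z)\ne0$, and put $y=(z^{P_1},\dots,z^{P_r})$. Then $\Theta=z_2-z_1S$ is a simple root of $H_r(S,\Theta;y)$. By Hensel's lemma it extends to a root of $H_r$ that is a power series around $y$. All roots of $H_r$ are linear in $S$, so this root is $F_2^z-F_1^zS$, where the pair of power series $F^z$ is a conjugate of $F$.

Let $(z,\sigma)$ be a marked flag, with line $\ell$, and put $v=(1,\sigma)$. The cofactor of $\Theta+F_1^zS-F_2^z$ in $H_r$ is nonzero at this flag. By \eqref{eq:product}, $F^z$ therefore takes values in $\ell$ as $Y_r$ moves from $z^{P_r}$ in the direction $v^{P_r}$. Hence, at $y$,
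\[
 (F^z)^{[j]}(v^{P_r})\parallel v\qquad(j\ge1).
\]
This holds for at least $M/2>J+1$ directions $v$, and has two consequences at $y$.
\begin{enumerate}
\item[(i)] The binary form $\det((F^z)^{[1]},(F^z)^{[j]})$, of degree $j+1$, is zero for $j\le J$.
\item[(ii)] The map $(F^z)^{[1]}$ does not have rank one. For a map of rank one, $v^{P_r}$ would have to span the kernel or $v$ the image, leaving only two directions.
\end{enumerate}

\emph{From marked points to identities.} Let $\omega$ be an integer polynomial, of degree at most two, in the coefficients of $F^{[1]},\dots,F^{[J]}$. Suppose that the same expression in $F^z$ vanishes at $y$ for every $z$ as above. We claim that $\omega^*=0$. Here we identify $E_r$ with $\Omega^{P_r}$, where $\Omega$ is a separable closure of $k(X)$. By the basis property in Section~\ref{sec:prelim},
\begin{equation}\label{eq:inj}
 \text{$*$ is injective on elements of $E_r[V]$ of degree less than $J-1$ in each $Y_j$.}
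\end{equation}
In particular $T_3^*\ne0$, so $\omega^*$ is defined.

Put $\vartheta=F_2-F_1S$, so that $F_1=-\partial_S\vartheta$ and $F_2=\vartheta-S\partial_S\vartheta$. Differentiate $H_r(S,\vartheta;\cdot)=0$ implicitly. By induction on $i\ge1$, a Hasse derivative of $\vartheta$ of order $i$, multiplied by $(\partial_\Theta H_r)^{2i-1}$, is a universal polynomial of degree at most $2i-1$ in the Hasse derivatives of $H_r$, evaluated at $\Theta=\vartheta$. Consequently
\[
 (\partial_\Theta H_r)^w\,\omega=G\qquad\text{at }\Theta=\vartheta,
\]
where $w=O(J)$ and $G$ is a polynomial of degree $O(J)$ in $S$ and the Hasse derivatives of $H_r$. The same identity holds for every conjugate of $F$. Increasing $w$ by one, we may assume that $\partial_\Theta H_r$ divides $G$.

Then $G^*$ vanishes at every marked flag: by assumption if $c_r(z)\ne0$, and by (a) if $c_r(z)=0$. Lemma~\ref{lem:vanish} gives $H\mid G^*$. Since $F_1^*\in\Omega^p$, we can define $\sigma=(X_2-F_2^*)/(X_1-F_1^*)$. It satisfies $X_2-\sigma X_1=F_2^*-\sigma F_1^*$, so it is a root of $H$. At this root $G^*=0$ and $\partial_\Theta H_r^*\ne0$. This proves the claim.

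\emph{Conclusion.} Suppose that $\det F^{[1]}=0$. By (ii), every $(F^z)^{[1]}$ vanishes at $y$, so $(F^{[1]})^*=0$. Applying \eqref{eq:inj} to $T_3^2F^{[1]}$ gives $F^{[1]}=0$. Then $F$, and hence $T$, is defined over $E_r^p$, contrary to (c).

Finally, put $\omega_j=\det(F^{[1]},F^{[j]})$. By (i), $\omega_j^*=0$ for $j\le J$. If $\omega_i=0$ for $1\le i<j$, then $T_3^3\omega_j=\det(T,T^{[1]},T^{[j]})$, which has degree at most three in each of $Y_1,\dots,Y_{r-1}$. So \eqref{eq:inj} gives $\omega_j=0$, by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:step}
Given a factorization of depth $r$, one of the following holds.
\begin{enumerate}
\item There is a factorization of depth $r+1$.
\item We have $H_r=T_3'\Theta+T_1'S-T_2'$, where $T'\in k[Y_1,\dots,Y_r]^3$ has coprime entries, has degree one in each $Y_j$, and satisfies \textup{(d)} for all $j\le r$.
\end{enumerate}
\end{lemma}
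\begin{proof}
Take $\mu$ from Lemma~\ref{lem:proj}. Represent it by a matrix over $E_r[V]$ with coprime entries and one coefficient equal to $1$. The universal formula shows that its degree in each $Y_j$, $j<r$, is $O(1)$. If all its coefficients lie in $k$, put $E'=k$. Otherwise put $E'=E_r^{P}$, where $P$ is the largest power of $p$ such that this field contains them all. By Lemma~\ref{lem:proj}, $P\ge J-1$.

Let $T'=\mu\binom{Y_r}{1}$, with $Y_r$ regarded as an indeterminate over $E'$. Its entries are coprime, since $\mu$ is nonsingular and has coprime entries. They remain coprime when mapped to $E_r[V]$. To see this, take the resultant of two general $k$-linear combinations of them with respect to any one variable of $V$ that occurs. It is a nonzero polynomial of degree $O(1)$ in $Y_r$, so by the basis property its image is nonzero.

As $\mu(Y_r)=F$, the image of $T'$ is therefore a multiple of $T$ by an element of $E_r^\times$. Hence $T'$ has degree one in each of $Y_1,\dots,Y_r$ and satisfies (d) for $j\le r$. If $E'=k$, the irreducibility of $H_r$ gives (2), after rescaling $T'$.

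Otherwise, put $P_{r+1}=PP_r$, and identify $E'$ with $E_{r+1}$ through $Y_{r+1}=Y_r^P$. The maximality of $P$ gives (c). Restriction identifies the Galois groups of $E_r/k(Y_r)$ and $E_{r+1}/k(Y_{r+1})$. An automorphism fixes $\mu$ exactly when it fixes $F$, so the conjugates of $T'$ correspond to those of $T$. The irreducible polynomial $H_{r+1}$ formed from $T'$ therefore satisfies
\[
 H_{r+1}(S,\Theta;V,Y_r,Y_r^P)=c(Y_r)\,H_r
\]
with $0\ne c\in k[Y_r]$. This gives (a).

Let $e=\deg_{Y_r}H_r$ and $e'=\deg_{Y_{r+1}}H_{r+1}$. Lemma~\ref{lem:gcd}, applied to the coefficients of $H_{r+1}$ as a polynomial in $S,\Theta,V$, gives $\deg c\le2de'$. There is no cancellation on the left above, because $d<P$. Thus $Pe'\le e+2de'$. Since $2d/P\le1/(10L)$, this gives (b).
\end{proof}

The depth is bounded, so alternative (2) occurs at some depth $n\ge1$. Homogenize $T'$, replacing $\binom{Y_j}1$ by a triple of indeterminates $y_j$, and call the result $T$. It is a multilinear map with coprime entries, and
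\[
 T(y_1,\dots,y_n)=\MM_jy_j,\qquad\det\MM_j\ne0\qquad(1\le j\le n),
\]
where $\MM_j$ does not involve $y_j$.

\section{Symmetries of the multilinear map}

Introduce one more triple $y_0$. For $\ell\in\LL$ with slope $\sigma$ and intercept $\theta$, put $\eta_\ell=(\sigma,-1,\theta)$ and
\[
 \Pi_\ell=\{(y_0,\dots,y_n):\ \eta_\ell^{P_j}\cdot y_j=0\text{ for }0\le j\le n\}.
\]
By \eqref{eq:product}, $\eta_\ell\cdot T=0$ on $\Pi_\ell$.

\begin{lemma}\label{lem:dense}
A polynomial of degree $O(1)$ in each $y_j$ that vanishes on every $\Pi_\ell$ is zero.
\end{lemma}
\begin{proof}
Substitute $y_j=y_0^{P_j}$, which keeps distinct monomials distinct. The result vanishes on $t^2/\nu>t^2/d$ planes in $k^3$. By \eqref{eq:depth} its degree is $O(D)$, which is less than $t^2/d$ by \eqref{eq:par}.
\end{proof}

Let $\mathcal W$ be the space of multilinear forms $g(y_0,\dots,y_n)$ over $k$ with $g(T,y_1,\dots,y_n)=0$.

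\begin{lemma}\label{lem:dim}
We have $\dim\mathcal W\le n+2$.
\end{lemma}
\begin{proof}
We prove this by induction on $n\ge0$, for every nonzero multilinear $T$ whose matrices $\MM_j$ are nonsingular. For $n=0$ the dimension is two. For $n\ge1$, specializing $y_n$ to a general vector $z$ preserves the hypothesis. It suffices to show that the kernel of this specialization on $\mathcal W$ has dimension at most one.

Write a nonzero $g\in\mathcal W$ as $G\cdot y_0$. For each $j\ge1$, it is an alternating bilinear form in $y_0$ and $\MM_jy_j$, over the field generated by the other variables. Thus $G=u_j\times\MM_jy_j$, with $u_j\ne0$ independent of $y_j$. In particular, the entries of $G$ have no common factor involving $y_j$. This holds for every $j$, so they are coprime. If $g$ lies in the kernel, then $u_n\parallel\MM_nz$. This determines $G$ up to a rational factor, and hence, by coprimality, up to a constant.
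\end{proof}

Put $\MM_0=I$. For $0\le r\le n$, let $\phi_r$ be the vector obtained from $\MM_r^{\mathsf T}(y_0\times T)$ by dividing by the greatest common divisor of its entries. Identify $(a,b)\in\Gamma$ with $\gamma=\operatorname{diag}(a,b,1)$, and let it act on $y_j$ by $\gamma^{P_j}$. This action permutes the $\Pi_\ell$. Write $\epsilon_1,\epsilon_2,\epsilon_3$ for the characters of $\Gamma$ given by the diagonal entries.

\begin{lemma}\label{lem:phi}
For $0\le r\le n$ the following hold.
\begin{enumerate}
\item $\phi_r\cdot y_r=0$, and $\phi_r\parallel\eta_\ell^{P_r}$ on $\Pi_\ell$.
\item The three entries of $\phi_r$ are nonzero elements of $\mathcal W$.
\item There is a character $\chi_r$ of $\Gamma$ such that the $i$-th entry of $\phi_r$ is semi-invariant with character $\chi_{r,i}=\chi_r\epsilon_i^{-P_r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (3). For $\gamma\in\Gamma$, the vector $\gamma^{-1}T(\gamma y)$ is orthogonal to $\eta_\ell$ on $\Pi_\ell$, as are $y_0$ and $T$. By Lemma~\ref{lem:dense} the determinant of these three vectors is zero. So $\gamma^{-1}T(\gamma y)\parallel T$, and by coprimality $T(\gamma y)$ is a constant multiple of $\gamma T(y)$. It follows that $\MM_r(\gamma y)$ is a constant multiple of $\gamma\MM_r(y)\gamma^{-P_r}$. Hence $\gamma$ multiplies $\MM_r^{\mathsf T}(y_0\times T)$ by a constant times $\gamma^{-P_r}$. The greatest common divisor of the entries is then semi-invariant, and (3) follows.

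For (1), note that $\MM_ry_r$ is $y_0$ or $T$, so $\phi_r\cdot y_r=0$. On $\Pi_\ell$ we have $y_0\times T\parallel\eta_\ell$. We also have $\MM_r^{\mathsf T}\eta_\ell\parallel\eta_\ell^{P_r}$, since $\MM_r$ maps the plane $(\eta_\ell^{P_r})^\perp$ into $\eta_\ell^\perp$. The greatest common divisor does not vanish identically on any $\Pi_\ell$, by semi-invariance and Lemma~\ref{lem:dense}. This proves (1).

For (2), observe that $\phi_0\parallel y_0\times T$ and that $\phi_r\parallel(\MM_r^{-1}y_0)\times y_r$ for $r\ge1$. So the entries of $\phi_r$ are nonzero, and the greatest common divisor does not involve $y_0$. Thus $\phi_r$ is linear in $y_0$ and vanishes at $y_0=T$. It is homogeneous in each $y_j$, and it remains to find its degree.

For $j\ge1$, let $\iota_j$ be the substitution $(y_0,y_j)\mapsto(\MM_jy_j,\MM_j^{-1}y_0)$. It preserves $\Pi_\ell$ wherever $\det\MM_j\ne0$. By (1), the vector $\phi_r\times(\phi_r\circ\iota_j)$, multiplied by a bounded power of $\det\MM_j$, vanishes on every $\Pi_\ell$. Lemma~\ref{lem:dense} gives $\phi_r\circ\iota_j\parallel\phi_r$. Over the field generated by the other variables, $\iota_j$ is a linear change of variables that exchanges the degrees in $y_0$ and $y_j$. Both vectors have coprime entries over that field. Hence $\deg_{y_j}\phi_r=\deg_{y_0}\phi_r=1$.
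\end{proof}

\section{Completion of the proof of Proposition \ref{prop:key}}

Semi-invariants with distinct characters are linearly independent. By Lemmas \ref{lem:dim} and \ref{lem:phi}, the characters $\chi_{r,i}$ therefore take at most $n+2$ distinct values.

The group $\Gamma$ contains $A_0\times A_0$, where $A_0$ is the group of $\nu$-th powers in $A$. Its order $t_0=|A_0|$ is at least $t/d$, so \eqref{eq:par} and \eqref{eq:depth} give
\[
 P_n\le2D<t_0^2/4 .
\]
Divide the indices $0,\dots,n$ into two classes, according to whether $P_r<t_0/2$. Within a class, the ratio of any two powers is less than $t_0/2$. A nonempty sum $\sum\pm P_r$ over distinct indices in one class, divided by its least power, is thus a nonzero integer of absolute value less than $t_0$. Since $p\nmid t_0$,
\begin{equation}\label{eq:dissoc}
 \text{no such sum is divisible by $t_0$.}
\end{equation}

For each class form a bipartite multigraph, joining every index $r$ of the class to the character $\chi_{r,i}$ by an edge labelled $i$, for $i=1,2,3$. Let $\Gamma_1,\Gamma_2,\Gamma_3\le\Gamma$ consist of the elements $(\zeta,1)$, $(1,\zeta)$ and $(\zeta,\zeta)$ respectively, with $\zeta\in A_0$.

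\begin{lemma}\label{lem:path}
Consider a path or cycle in one of these graphs, from a character $\chi$ to a character $\chi'$. If $\chi=\chi'$ on $\Gamma_l$, then it has no edge labelled $l$.
\end{lemma}
\begin{proof}
Passing through the index $r$ along edges labelled $i\ne j$ multiplies the character by $(\epsilon_i/\epsilon_j)^{P_r}$. On $\Gamma_l$ this factor is $\zeta^{\pm P_r}$ if $l\in\{i,j\}$, and $1$ otherwise. Now apply \eqref{eq:dissoc}.
\end{proof}

In particular, neither graph has a cycle or a double edge. So the three characters belonging to any one index are distinct.

Take a class with $n'\ge(n+1)/2$ indices. Its graph is a forest with $3n'$ edges, so it contains at least $2n'+1\ge n+2$ characters. Equality must hold throughout. The graph is therefore a tree containing every $\chi_{r,i}$, and the other class is nonempty. Let $j$ be an index in the other class.

The three paths in the tree between $\chi_{j,1},\chi_{j,2},\chi_{j,3}$ meet at a unique vertex $o$. If $\{i,i',l\}=\{1,2,3\}$, then $\chi_{j,i}=\chi_{j,i'}$ on $\Gamma_l$, so the path between them has no edge labelled $l$. The segment from $\chi_{j,i}$ to $o$ lies on two of the three paths, so all its edges are labelled $i$. It cannot pass through an index, since that uses two different labels. Hence it has at most one edge. The three characters are distinct, so $o$ is an index $r\ne j$, and
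\[
 \chi_{r,i}=\chi_{j,i}\qquad(i=1,2,3).
\]

It follows that $\gamma^{P_r}=\gamma^{P_j}$ for all $\gamma\in\Gamma$. As $\ell_0$ is defined over $\F_p$, we get $\eta_\ell^{P_r}\parallel\eta_\ell^{P_j}$ for all $\ell\in\LL$. Lemmas \ref{lem:phi} and \ref{lem:dense} now give $\phi_r\parallel\phi_j$. Thus $\phi_r$ is orthogonal to both $y_r$ and $y_j$, and by coprimality it is a constant multiple of $y_r\times y_j$. But $\phi_r$ has degree one in each of $y_0,\dots,y_n$. Therefore $n=1$.

We now have $y_0\times T\parallel y_0\times y_1$, so $T$ is a constant multiple of $y_1$. Up to a constant,
\[
 H=(X_2-X_2^{P_1})-S\,(X_1-X_1^{P_1}).
\]
At a regular point $z$ the polynomial $H(z,S)$ vanishes identically, so $z^{P_1}=z$. Take $Q=P_1$. By \eqref{eq:depth} and \eqref{eq:par}, $Q\ll t^2/M$. By Lemmas \ref{lem:first} and \ref{lem:regular}, at most $2D/P_1\ll t^2/M^2$ rich points lie outside $\F_Q$. This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}. \qed

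\begin{thebibliography}{99}

\bibitem{Ball} S. Ball, \emph{The number of directions determined by a function over a finite field}, J. Combin. Theory Ser. A \textbf{104} (2003), 341--350.

\bibitem{CCS} A. Cochrane, T. Cochrane and C. Spencer, \emph{Stepanov's method and uniform sumset estimates in arbitrary finite fields}, arXiv:2611.28533 (2026).

\bibitem{Hart} D. Hart, \emph{A note on sumsets of subgroups in $\mathbb Z_p^*$}, arXiv:1303.2729 (2013).

\bibitem{HBK} D. R. Heath-Brown and S. V. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. \textbf{51} (2000), 221--235.

\bibitem{KT} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{Lewko} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

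\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

\bibitem{RRS} O. Roche-Newton, M. Rudnev and I. D. Shkredov, \emph{New sum-product type estimates over finite fields}, Adv. Math. \textbf{293} (2016), 589--605.

\bibitem{SS} T. Schoen and I. D. Shkredov, \emph{On a question of Cochrane and Pinner concerning multiplicative subgroups}, arXiv:1008.0723 (2010).

\bibitem{StV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{Sziklai} P. Sziklai, \emph{The linearity conjecture}, arXiv:2610.30503 (2026).

\bibitem{VS} I. V. Vyugin and I. D. Shkredov, \emph{On additive shifts of multiplicative subgroups}, Sb. Math. \textbf{203} (2012), 844--863.

\end{thebibliography}
\end{document}
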